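\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\K}{\mathsf{K}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\dee}{{\rm d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\numberwithin{equation}{section}

\begin{document}

\title{Nonuniqueness of solutions with a given initial trace\\
to a semilinear heat equation\\ under the Dirichlet boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that nonnegative classical solutions to $\partial_tu=\Delta u+u^p$ in a bounded $C^2$ domain of ${\mathbb R}^N$, $N\ge2$, under the Dirichlet boundary condition are determined by their initial traces if and only if $p<1+2/(N+1)$. For every other $p$, however large, each initial datum below the threshold of solvability is the trace of infinitely many classical solutions. If $p\ge 1+2/N$, then a generic classical solution has zero initial trace, and the integral solutions with such a datum are residual in the convex set of supersolutions. The exponent $1+2/N$ is sharp for both statements.
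\end{abstract}

\noindent{\it MSC:} 35K58, 35A02, 35A21, 35K20

\section{Introduction}
This paper is concerned with nonnegative solutions to
\begin{equation}\tag{E}\label{eq:E}
\left\{
\begin{array}{ll}
\partial_tu=\Delta u+u^p & \mbox{in}\quad\Omega\times(0,T),\\[2pt]
u=0 & \mbox{on}\quad\partial\Omega\times(0,T),
\end{array}
\right.
\end{equation}
where $p>1$, $T\in(0,\infty)$, and $\Omega$ is a bounded $C^2$ domain in ${\mathbb R}^N$ with $N\ge2$.
Write $d(x):=\mbox{dist}\,(x,\partial\Omega)$, let $\cM$ be the set of nonnegative Radon measures on $\overline\Omega$, and put $p_k:=1+2/k$.
We ask whether a solution is determined by the limit of $d(\cdot)u(\cdot,t)$ as $t\to+0$. In other words, for $\mu\in\cM$, we ask how many nonnegative solutions there are to
\begin{equation}\tag{P}\label{eq:P}
\left\{
\begin{array}{ll}
\partial_tu=\Delta u+u^p & \mbox{in}\quad\Omega\times(0,T),\\[2pt]
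u=0 & \mbox{on}\quad\partial\Omega\times(0,T),\\[2pt]
du=\mu & \mbox{on}\quad\overline\Omega\times\{0\}.
\end{array}
\right.
\end{equation}

Widder's theory \cite{Wi} of nonnegative solutions to the heat equation has three parts: each solution has a measure as its initial trace, the measures which occur can be described, and the trace determines the solution.
For the semilinear equation the first two parts have been studied at length, see e.g.\ \cite{BP, DP, HI1, HIT}.
For problem~\eqref{eq:E}, Hisa and Ishige \cite{HI2} proved the following.
\begin{itemize}
\item[(A)] For every solution $u$, the measures $d(x)u(x,t)\,\dee x$ converge weakly on $\overline\Omega$ as $t\to+0$. The limit is called the initial trace and is written $\tr u$. If $u$ solves problem~\eqref{eq:P}, then $\tr u=\mu$.
\item[(B)] If $p<p_{N+1}$, every $\mu\in\cM$ is an initial trace. Optimal singularities appear on the boundary for $p\ge p_{N+1}$ and in the interior for $p\ge p_N$. These are explicit measures $\mu_*$ such that $\kappa\mu_*$ is an initial trace when $\kappa$ is below a positive threshold, and is not when $\kappa$ is above it.
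\end{itemize}

The third part is much less understood. Uniqueness is known in Lebesgue spaces which are not supercritical for the scaling, see \cite{BC, FSW, QS, We}, and for measure data when $p$ is small, see \cite{AQ}. The known counterexamples come from special solutions.
\begin{itemize}
\item Let $p_N<p<p_S$, where $p_S:=(N+2)/(N-2)_+$. Haraux and Weissler \cite{HW} found a positive self-similar solution in ${\mathbb R}^N$ with zero initial trace, and Baras \cite{Ba} proved nonuniqueness for radial data in a ball. (Adding variables to the solution of \cite{HW} gives examples in ${\mathbb R}^N$ for larger $p$, but these do not decay at infinity.)
\item For $p=p_N$, Torebek \cite{To} recently proved nonuniqueness in $C([0,T];L^1(\Omega))$, answering a question of Brezis and Cazenave \cite{BC}.
\item Singular stationary solutions and unstable self-similar solutions yield nonuniqueness for particular unbounded data when $p$ is below the Joseph--Lundgren exponent. See \cite{GV, GHLL, HM, NS, SW, Te}.
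\end{itemize}
To our knowledge, the question was open in general bounded domains for $p<p_N$, and for bounded data when $p\ge p_S$. We answer it for all $p>1$. It turns out that nonuniqueness needs no special solution, and that for $p\ge p_N$ it is the typical situation.

\subsection{Notation and definition of solutions}
Put $Q_T:=\Omega\times(0,T)$ and $\|\cdot\|_\infty:=\|\cdot\|_{L^\infty(\Omega)}$. The letter $C$ stands for positive constants which may change from line to line, and $\dee S$ is the surface measure of $\partial\Omega$.
Let $G$ be the Dirichlet heat kernel of $\Omega$ and $S(t)$ the corresponding semigroup.
The kernel $K(x,y,t):=G(x,y,t)/d(y)$ has a continuous extension to $\overline\Omega\times\overline\Omega\times(0,\infty)$, see \cite[Section~1.1]{HI2}. For $\mu\in\cM$ and $F\ge0$, set
$$
[\K\mu](x,t):=\int_{\overline\Omega}K(x,y,t)\,\dee\mu(y),\qquad
[\G F](x,t):=\int_0^t\!\int_\Omega G(x,y,t-s)F(y,s)\,\dee y\,\dee s.
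$$
Thus a function $u_0$, as an initial value, corresponds to $\dee\mu=u_0d\,\dee x$, and then $\K\mu=S(t)u_0$.

\begin{definition}\label{Def:1.1}
{\rm (1)} A measurable function $u\ge0$, finite almost everywhere, is a solution to problem~\eqref{eq:P} in $Q_T$ if $u=\K\mu+\G u^p$ almost everywhere in $Q_T$. It is a supersolution if $u\ge\K\mu+\G u^p$.

\noindent{\rm (2)} We denote by $\cS_T$ the set of classical solutions, that is, of nonnegative functions in $C(\overline\Omega\times(0,T])\cap C^{2;1}(\Omega\times(0,T])$ which satisfy \eqref{eq:E}. It is a complete metrizable space under uniform convergence on the sets $\overline\Omega\times[\tau,T]$, $0<\tau<T$.

\noindent{\rm (3)} A measure $\mu\in\cM$ is strictly solvable if, for some $\kappa>1$, problem~\eqref{eq:P} with datum $\kappa\mu$ has a local-in-time solution.
\end{definition}
Part (1) is the definition used in \cite{HI2}. Bounded initial values are strictly solvable. So are all measures $\kappa\mu_*$ below the threshold in assertion~(B), and all measures $\theta\nu$ where $\nu$ is an initial trace and $0\le\theta<1$.

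We write $u_\mu$ for the increasing limit of the iteration $u_0=0$, $u_{j+1}=\K\mu+\G u_j^p$. It is monotone in $\mu$ and lies below every supersolution. If it is finite almost everywhere, it is the minimal solution to problem~\eqref{eq:P}.

Finally, let $Y_T:=L^1_{\rm loc}([0,T);L^1(\Omega,d\,\dee x))$.
\begin{definition}\label{Def:1.2}
We denote by $\cU_T(\mu)$ the set of $U\in Y_T$ such that $U\ge\K\mu$ and, for a.a.\ $\tau\in(0,T)$,
\begin{equation}\label{eq:1.1}
U(t)\ge S(t-\tau)U(\tau)+\int_\tau^tS(t-s)U(s)^p\,\dee s\quad\mbox{a.e.\ in $\Omega\times(\tau,T)$}.
\end{equation}
\end{definition}
This set is convex. It contains every bounded smooth function $U\ge\K\mu$ with $\partial_tU-\Delta U\ge U^p$, whatever its boundary values.

\subsection{Main results}
The first theorem says that additional initial mass can be removed from the trace while the solution hardly changes at positive times. There is an interior case and a boundary case:
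\begin{itemize}
\item[{\rm (I)}] $p\ge p_N$ and $\dee\sigma=a\,d\,\dee x$, where $0\le a\in L^1(\Omega,d\,\dee x)$;
\item[{\rm (II)}] $p_{N+1}\le p<2$ and $\dee\sigma=a\,\dee S$, where $0\le a\in L^1(\partial\Omega)$.
\end{itemize}
\begin{theorem}\label{Thm:1.1}
Assume {\rm (I)} or {\rm (II)}. Let $\mu\in\cM$ be strictly solvable and let $u_{\mu+\sigma}\in\cS_T$. Then, for any $\epsilon\in(0,T)$, there exists $v\in\cS_T$ such that
$$
\tr v=\mu,\qquad |v-u_{\mu+\sigma}|\le\epsilon\quad\mbox{in}\quad\Omega\times[\epsilon,T].
$$
If $\dee\mu=u_0d\,\dee x$ with $u_0\in L^\infty(\Omega)$, then $v$ can be chosen so that
\begin{equation}\label{eq:1.2}
\lim_{t\to+0}t^{\frac1{p-1}}\|v(t)\|_\infty=0
\end{equation}
and, in case {\rm (I)}, so that $v(t)\to u_0$ in $L^1(\Omega)$ as $t\to+0$.
\end{theorem}
The next theorem shows that the lower bounds on $p$ cannot be relaxed. Its first assertion is essentially known (cf.\ \cite{AQ, FSW}).
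\begin{theorem}\label{Thm:1.2}
{\rm (1)} If $p<p_{N+1}$, then the map $\tr:\cS_T\to\cM$ is injective.

\noindent{\rm (2)} If $p<p_N$ and $u_j\to u$ in $\cS_T$, then $\tr u_j\to\tr u$ in the sense of distributions in $\Omega$.
\end{theorem}
Together with the following corollary, this settles the uniqueness question.
\begin{corollary}\label{Cor:1.1}
Let $p\ge p_{N+1}$ and let $\mu\in\cM$ be strictly solvable. Then, for all small $T>0$, infinitely many elements of $\cS_T$ have the initial trace $\mu$. Furthermore, there are classical solutions with initial trace $\mu$ whose blow-up times are arbitrarily small.
\end{corollary}
For the zero datum we obtain three regimes, separated by the two critical exponents of assertion~(B).
\begin{theorem}\label{Thm:1.3}
Let $T\in(0,\infty)$ and ${\mathcal Z}:=\{u\in\cS_T:\tr u=0\}$.
\begin{itemize}
\item[{\rm (1)}] If $1<p<p_{N+1}$, then ${\mathcal Z}=\{0\}$.
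\item[{\rm (2)}] If $p_{N+1}\le p<p_N$, then ${\mathcal Z}$ is infinite and nowhere dense in $\cS_T$.
\item[{\rm (3)}] If $p\ge p_N$, then ${\mathcal Z}$ is a dense $G_\delta$ subset of $\cS_T$.
\end{itemize}
\end{theorem}
So for $p\ge p_N$ every nonnegative classical solution is a limit of classical solutions which start from zero. The last theorem identifies the closure of the set of all solutions to problem~\eqref{eq:P}.
\begin{theorem}\label{Thm:1.4}
Let $p\ge p_N$ and $T\in(0,\infty)$. Assume that, for some $\kappa>1$, problem~\eqref{eq:P} with datum $\kappa\mu$ has a solution in $Q_T$.
Then the closure in $Y_T$ of the set of solutions to problem~\eqref{eq:P} in $Q_T$ is $\cU_T(\mu)$.
Furthermore, there is a dense $G_\delta$ subset of $\cU_T(\mu)$ whose elements are solutions to problem~\eqref{eq:P} and satisfy
$$
\iint_Qu^q\,\dee x\,\dee t=\infty\quad\mbox{for all $q>p$ and all nonempty open sets $Q\subset Q_T$}.
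$$
\end{theorem}
\begin{remark}\label{Rem:1.1}\rm
(1) If $v\in\cS_T$ satisfies $\int_0^T\|v(t)\|_\infty^{p-1}\,\dee t<\infty$, then $v$ is the minimal solution with its trace, by \eqref{eq:2.3} below and Gronwall's inequality. By \eqref{eq:1.2}, this uniqueness class $L^{p-1}(0,T;L^\infty(\Omega))$ cannot be enlarged to $L^r(0,T;L^\infty(\Omega))$ for any $r<p-1$ when $p\ge p_{N+1}$.

\noindent(2) Theorem~\ref{Thm:1.4} fails for $p<p_N$. The local $L^q$ bound in the proof of Theorem~\ref{Thm:1.2}-(2) shows that limits of solutions then satisfy the equation in $Q_T$.

\noindent(3) We make no assertion about data exactly at the threshold of solvability, nor about nonuniqueness in $C([0,T];L^q(\Omega))$ with $q>1$.
\end{remark}

We explain the idea of the proof. Replace half of the mass of $\sigma$ by many small bumps, so concentrated that the nonlinearity increases the mass of each by a fixed fraction before the bumps merge. This is possible because $\int_0t^{-k(p-1)/2}\,\dee t=\infty$ for $p\ge p_k$, with $k=N$ in the interior and $k=N+1$ on the boundary. The mass gained in this initial layer can be subtracted from the remaining half. The result is a datum of smaller mass which produces almost the same solution. Repeating the step at finer and finer scales removes all of $\sigma$. Each step involves only small bumps and minimal solutions. No compactness of large solutions is needed, and so the exponents of Sobolev and Joseph--Lundgren play no role.

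Several ingredients have precedents. Perturbations of critical size which survive in a weak limit are familiar from the homogenization result of Cioranescu and Murat \cite{CM}. A cascade from small to large scales was used by Coiculescu and Palasek \cite{CP} for the Navier--Stokes equations. The category argument for Theorem~\ref{Thm:1.4} is of the kind used for differential inclusions, see \cite{DS}. Lemma~\ref{Lem:2.1} adapts a device of \cite{BCa, BCMR}. Stationary solutions with dense singular sets were constructed by gluing, for $p$ near $N/(N-2)$, in \cite{CL, Pa}.

Section~2 contains estimates of minimal solutions. Section~3 carries out one step of the construction. Theorems~\ref{Thm:1.1}--\ref{Thm:1.3} and Corollary~\ref{Cor:1.1} are proved in Section~4, and Theorem~\ref{Thm:1.4} in Section~5.

\section{Preliminary lemmas}
By \cite[Theorem~1.1]{Cho} (see also \cite[(1.12)]{HI2}), for $x,y\in\overline\Omega$ and $0<t\le1$,
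\begin{equation}\label{eq:2.1}
C^{-1}t^{-\frac N2}\frac{d(x)}{d(x)+\sqrt t}\,\frac{e^{-C|x-y|^2/t}}{d(y)+\sqrt t}\le K(x,y,t)\le Ct^{-\frac N2}\frac{e^{-|x-y|^2/(Ct)}}{d(y)+\sqrt t}.
\end{equation}
For $\mu\in\cM$ we have $[\K\mu](t+s)=S(s)[\K\mu](t)$, and $d\,[\K\mu](t)\,\dee x\rightharpoonup\mu$ as $t\to+0$ (see \cite[(1.8) and Section~2]{HI2}). In particular, $\|[\K\mu](t)\|_\infty$ is nonincreasing in $t$, and pointwise inequalities among solutions and functions of the form $\K\mu$ pass to their traces.

Let $\phi$ be the first Dirichlet eigenfunction of $-\Delta$ with $\int_\Omega\phi\,\dee x=1$, and let $\lambda$ be its eigenvalue. Then $\phi/d$ extends to a positive continuous function on $\overline\Omega$. Set
$$
\Phi(x,t):=e^{\lambda t}\phi(x),\qquad\|\mu\|:=\int_{\overline\Omega}\frac\phi d\,\dee\mu.
$$
By Fubini's theorem,
\begin{equation}\label{eq:2.2}
\int_\Omega[\K\mu](t)\Phi(t)\,\dee x=\|\mu\|,\qquad\int_\Omega[\G F](t)\Phi(t)\,\dee x=\iint_{Q_t}F\Phi.
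\end{equation}
Let $u\in\cS_T$. We let $\tau\to+0$ in Duhamel's formula on $(\tau,t)$, using assertion~(A) and the continuity of $K$. This gives
\begin{equation}\label{eq:2.3}
u=\K(\tr u)+\G u^p,\qquad\int_\Omega u(t)\Phi(t)\,\dee x=\|\tr u\|+\iint_{Q_t}u^p\Phi.
\end{equation}
Conversely, a solution to problem~\eqref{eq:P} which is bounded in $\Omega\times(\tau,T)$ for every $\tau>0$ belongs to $\cS_T$.
We also use two standard facts on bounded solutions (see \cite{QS}).
\begin{itemize}
\item[(S1)] A subset of $\cS_T$ which is uniformly bounded in $\Omega\times[\tau,T]$ for every $\tau>0$ is relatively compact.
\item[(S2)] For bounded initial values, problem~\eqref{eq:E} has a unique bounded local solution, and it coincides with the minimal solution. If it is bounded up to time $T$, then so are the solutions with nearby initial values, and they depend continuously on the initial value in $L^\infty$.
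\end{itemize}

For $\sigma\in\cM$ and $\tau>0$, put
$$
I_\sigma(\tau):=\int_0^\tau\|[\K\sigma](t)\|_\infty^{p-1}\,\dee t.
$$
The semigroup property gives
\begin{equation}\label{eq:2.4}
\G(\K\sigma)^p\le I_\sigma(\tau)\,\K\sigma\quad\mbox{in}\quad Q_\tau.
\end{equation}
Hence, as in \cite{RS} and \cite[Lemma~5.3]{HI2}, $2\K\sigma$ is a supersolution when $I_\sigma(\tau)\le2^{-p}$, and so
\begin{equation}\label{eq:2.5}
\K\sigma\le u_\sigma\le2\K\sigma\quad\mbox{in}\quad\Omega\times(0,\tau]\quad\mbox{if}\quad I_\sigma(\tau)\le2^{-p}.
\end{equation}

The first lemma shows that minimal solutions below the threshold are classical.
\begin{lemma}\label{Lem:2.1}
Let $\kappa>1$. If problem~\eqref{eq:P} with datum $\kappa\mu$ has a supersolution $U$ in $Q_T$, then
$$
u_\mu\le C_\kappa\K\mu\quad\mbox{in}\quad Q_T,\qquad C_\kappa:=(1-\kappa^{1-p})^{-\frac1{p-1}}.
$$
\end{lemma}
{\bf Proof.}
We may assume that $\mu\ne0$. For $a,b>0$, set
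$$
H(a,b):=\left(a^{1-p}+(1-\kappa^{1-p})b^{1-p}\right)^{-\frac1{p-1}}.
$$
This function is concave, and it satisfies $H(\kappa b,b)=b$, $H(a,b)\le C_\kappa b$, and $\partial_aH=a^{-p}H^p$.

Fix $\tau\in(0,T)$ and put $h^\tau(t):=[\K\mu](t+\tau)$. Define $w_1:=\kappa h^\tau$ and $w_{j+1}:=\kappa h^\tau+\G w_j^p$ in $Q_{T-\tau}$. These functions are bounded, continuous up to the parabolic boundary, and of class $C^{2;1}$ inside. They increase to a function $w\le U(\cdot,\cdot+\tau)$, which is finite almost everywhere. By concavity, $H_j:=H(w_j,h^\tau)$ satisfies
$$
(\partial_t-\Delta)H_{j+1}\ge\partial_aH(w_{j+1},h^\tau)\,w_j^p=\Big(\frac{w_j}{w_{j+1}}\Big)^pH_{j+1}^p.
$$
Moreover, $H_{j+1}=h^\tau$ on the parabolic boundary. The comparison principle and Fatou's lemma yield $H(w,h^\tau)\ge h^\tau+\G\big(H(w,h^\tau)^p\big)$. Hence all the iterates defining the minimal solution with initial value $h^\tau(0)$ are at most $C_\kappa h^\tau$. Now let $\tau\to+0$. By induction and Fatou's lemma, all the iterates defining $u_\mu$ are at most $C_\kappa\K\mu$. The lemma follows.
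$\Box$\vspace{5pt}

Let $\mu$ be strictly solvable. By Lemma~\ref{Lem:2.1} we can fix $\kappa>1$ and $T_0>0$ such that
\begin{equation}\label{eq:2.6}
\overline u:=u_{\kappa\mu}\in\cS_{T_0},\qquad\overline u\le C\K\mu.
\end{equation}
\begin{lemma}\label{Lem:2.2}
Assume \eqref{eq:2.6}. There exists $\gamma_0=\gamma_0(p,\kappa)\in(0,2^{-p}]$ with the following property. If $\sigma\in\cM$, $\tau\le T_0$, and $I_\sigma(\tau)\le\gamma_0$, then
$$
u_{\mu+\sigma}\le V_\sigma:=\kappa^{-1}\overline u+2\K\sigma\quad\mbox{in}\quad\Omega\times(0,\tau].
$$
In particular, $u_{\mu+\sigma}\in\cS_\tau$. Furthermore, $u_{\mu+\sigma}$ is the only solution in $Q_\tau$ with datum $\mu+\sigma$ which lies below $V_\sigma$.
\end{lemma}
{\bf Proof.}
Write $V=V_\sigma$, and take $\delta>0$ with $(1+\delta)^2\le\kappa^{p-1}$. Since $(a+b)^p\le(1+\delta)a^p+C_\delta b^p$ for $a,b\ge0$, we have
$(1+\delta)V^p\le\kappa^{-1}\overline u^p+C(\K\sigma)^p$. Let $\gamma_0:=\min\{C^{-1},2^{-p}\}$. Then \eqref{eq:2.4} gives
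\begin{equation}\label{eq:2.7}
\K(\mu+\sigma)+(1+\delta)\G V^p\le\K\mu+\kappa^{-1}\G\overline u^p+2\K\sigma=V.
\end{equation}
So $V$ is a supersolution, and $\underline u:=u_{\mu+\sigma}\le V$.

Let $u\le V$ be any solution with the same datum. Let $\theta\in[0,1]$ be the least number such that $u-\underline u\le\theta(V-\underline u)$. By convexity, $u^p-\underline u^p\le\theta(V^p-\underline u^p)$. By \eqref{eq:2.7}, $V-\underline u\ge(1+\delta)\G(V^p-\underline u^p)$. Therefore
$$
u-\underline u\le\theta\,\G(V^p-\underline u^p)\le\frac\theta{1+\delta}(V-\underline u).
$$
This forces $\theta=0$, and $u=\underline u$.
$\Box$

\section{Reduction of the initial mass}
We treat cases (I) and (II) together, with the notation
$$
\begin{array}{llllll}
\mbox{case (I):} & \Sigma:={\mathbb R}^N, & \dee\rho:=\dee x, & \omega:=d, & n:=N, & k:=N;\\[2pt]
\mbox{case (II):} & \Sigma:=\partial\Omega, & \dee\rho:=\dee S, & \omega:=1, & n:=N-1, & k:=N+1.
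\end{array}
$$
In both cases
\begin{equation}\label{eq:3.1}
\frac k2(p-1)\ge1,\qquad\alpha:=1-\frac{k-n}2(p-1)>0.
\end{equation}
Also, $\rho(\Sigma\cap B(z,s))$ is comparable to $s^n$ for $z\in\Sigma$ and $0<s\le1$.

We call $\sigma\in\cM$ \emph{regular} if $\dee\sigma=a\omega\,\dee\rho$, where $a\ge0$ is bounded and, in case (I), has compact support in $\Omega$.
By \eqref{eq:2.1}, we have $\omega(y)K(x,y,t)\le Ct^{-k/2}e^{-|x-y|^2/(Ct)}$. Summing over a cover by balls of radius $\sqrt t$, we obtain
\begin{equation}\label{eq:3.2}
\|[\K\sigma](t)\|_\infty\le Ct^{-\frac k2}\sup_{z\in{\mathbb R}^N}\int_{\Sigma\cap B(z,\sqrt t)}a\,\dee\rho,\qquad0<t\le1.
\end{equation}
In particular, $I_\sigma(\tau)\le C(\sup a)^{p-1}\tau^\alpha$ for regular $\sigma$ and $\tau\le1$.

\subsection{Concentrated data for the heat equation}
\begin{lemma}\label{Lem:3.1}
There exist $c_0$, $C_0>0$, depending only on $\Omega$ and $p$, with the following property. For any regular $\sigma\ne0$ and any $\gamma>0$, there are $\tau_0>0$ and regular measures $\beta_j$ such that
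\begin{itemize}
\item[{\rm (1)}] $\beta_j\rightharpoonup\sigma/2$, and $\supp\beta_j$ lies within distance $o(1)$ of $\supp\sigma$;
\item[{\rm (2)}] $I_{\beta_j}(\tau_0)\le C_0\gamma$ for all $j$;
\item[{\rm (3)}] $\displaystyle\liminf_{j\to\infty}\iint_{Q_\tau}(\K\beta_j)^p\Phi\ge c_0\gamma\|\sigma\|$ for all $\tau>0$.
\end{itemize}
\end{lemma}
{\bf Proof.}
Let $\dee\sigma=a\omega\,\dee\rho$ and $A:=\sup a$. For small $\ell>0$ we construct a measure $\beta$, and the sequence $\{\beta_j\}$ is obtained by letting $\ell\to0$. The constants $c$ and $C$ below do not depend on $a$, $\gamma$, or $\ell$.
\vspace{3pt}

\noindent\underline{Step 1.} We choose the centers and the radius of the bumps.
Let $\{z_i\}$ be a maximal $\ell$-separated subset of $\Sigma$, and divide $\Sigma$ into Borel sets $E_i\subset\overline{B(z_i,\ell)}$. Put $m:=CA\ell^n$, with $C$ so large that
$$
\pi_i:=\frac1{2m}\int_{E_i}a\,\dee\rho\le1\quad\mbox{for all $i$}.
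$$
Tile ${\mathbb R}^N$ by cubes of side $\sqrt\ell$, and group the indices according to the cube containing $z_i$. In each group select $\lfloor\sum\pi_i\rfloor$ indices with $\pi_i>0$, the sum being taken over that group. Let $J$ be the set of selected indices. Only $O(\ell^{-n/2})$ groups contain an index with $\pi_i>0$, so the mass lost in rounding is $O(m\ell^{-n/2})=o(1)$. Hence
\begin{equation}\label{eq:3.3}
\sum_{i\in J}m\,\delta_{z_i}\rightharpoonup\frac12a\,\dee\rho\quad\mbox{as}\quad\ell\to0.
\end{equation}
By the first inequality in \eqref{eq:3.1}, there is a unique $r\in(0,\ell)$ such that
\begin{equation}\label{eq:3.4}
m^{p-1}\int_{r^2}^{\ell^2}t^{-\frac k2(p-1)}\,\dee t=\gamma.
\end{equation}
Since $m^{p-1}\ell^{2-k(p-1)}=CA^{p-1}\ell^{2\alpha}\to0$, we have $r\le\ell/4$ for small $\ell$. Define
$$
b_i:=\frac{m\,\chi_{\Sigma\cap B(z_i,r)}}{\rho(\Sigma\cap B(z_i,r))},\qquad b:=\sum_{i\in J}b_i,\qquad\dee\beta:=b\,\omega\,\dee\rho.
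$$
For small $\ell$ the measure $\beta$ is regular, and \eqref{eq:3.3} gives assertion~(1).
\vspace{3pt}

\noindent\underline{Step 2.} We prove assertion (2).
A ball of radius $s\le1$ meets at most $C(1+(s/\ell)^n)$ of the bumps. Each of them has mass at most $Cm\min\{1,(s/r)^n\}$ in that ball. So \eqref{eq:3.2} gives
$$
\|[\K\beta](t)\|_\infty\le C\left\{
\begin{array}{ll}
m\,r^{-n}t^{-\frac{k-n}2} & \mbox{if}\quad0<t\le r^2,\\[2pt]
m\,t^{-\frac k2} & \mbox{if}\quad r^2\le t\le\ell^2,\\[2pt]
A\,t^{-\frac{k-n}2} & \mbox{if}\quad\ell^2\le t\le1.
\end{array}\right.
$$
Since $\alpha>0$, for $\tau\le1$ we obtain
$$
I_\beta(\tau)\le Cm^{p-1}r^{2-k(p-1)}+C\gamma+CA^{p-1}\tau^\alpha.
$$
The first term is at most $C\gamma$, as we see by restricting the integral in \eqref{eq:3.4} to $(r^2,4r^2)$. Choosing $\tau_0\le1$ with $A^{p-1}\tau_0^\alpha\le\gamma$, we obtain assertion~(2).
\vspace{3pt}

\noindent\underline{Step 3.} We prove assertion (3).
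Let $i\in J$, $h_i:=\K(b_i\omega\,\dee\rho)$, and $r^2\le t\le\ell^2$, with $\ell$ small.
In case (I), on the ball $B(z_i,\sqrt t)$ we have $d\ge d(z_i)/2\ge\sqrt t$. There \eqref{eq:2.1} gives $h_i\ge cmt^{-N/2}$, and $\phi\ge cd(z_i)$.
In case (II), let $\nu_i$ be the inner unit normal at $z_i$. On the ball $B(z_i+\sqrt t\,\nu_i,\sqrt t/2)$ we have $d\ge\sqrt t/2$. There \eqref{eq:2.1} gives $h_i\ge cmt^{-(N+1)/2}$, and $\phi\ge c\sqrt t$.
In both cases
$$
\int_\Omega h_i(t)^p\phi\,\dee x\ge c\,\omega(z_i)\,m^p\,t^{-\frac k2(p-1)}.
$$
Since $(\sum h_i)^p\ge\sum h_i^p$, it follows from \eqref{eq:3.4} that
$$
\iint_{Q_{\ell^2}}(\K\beta)^p\Phi\ge c\gamma\sum_{i\in J}m\,\omega(z_i)\ge c\gamma\|\beta\|.
$$
As $\|\beta\|\to\|\sigma\|/2$, assertion~(3) follows.
$\Box$

\subsection{Passage to the limit in the nonlinear problem}
The following proposition is the main step of the paper. Put $C_1:=2^{p-1}(C_0+1)$.
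\begin{proposition}\label{Prop:3.1}
Let $\mu$ satisfy \eqref{eq:2.6}, and let $\gamma_0$ be as in Lemma~{\rm\ref{Lem:2.2}}. Let $\sigma\ne0$ be regular with $u_{\mu+\sigma}\in\cS_T$, and let $0<\gamma\le\gamma_0/C_1$. Then there are $\tau_0\in(0,\min\{T,T_0\})$ and regular measures $\sigma_j\ne0$ such that
\begin{itemize}
\item[{\rm (1)}] $u_{\mu+\sigma_j}\in\cS_T$ and $u_{\mu+\sigma_j}\to u_{\mu+\sigma}$ in $\cS_T$;
\item[{\rm (2)}] $\|\sigma_j\|\le(1-c_0\gamma/2)\|\sigma\|$;
\item[{\rm (3)}] $I_{\sigma_j}(\tau_0)\le C_1\gamma$, and $\supp\sigma_j$ lies within distance $o(1)$ of $\supp\sigma$.
\end{itemize}
\end{proposition}
{\bf Proof.}
Take $\beta_j$ and $\tau_0$ from Lemma~\ref{Lem:3.1}. Decrease $\tau_0$ so that $\tau_0<\min\{T,T_0\}$ and $I_\sigma(\tau_0)\le\gamma$. We pass to subsequences and discard finitely many $j$ without changing the notation. By the continuity of $K$, we have $\K\beta_j\to\K\sigma/2$ uniformly in $\overline\Omega\times[s,\tau_0]$ for each $s>0$.
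\vspace{3pt}

\noindent\underline{Step 1.} We define $\sigma_j$.
Put $y_j:=u_{\beta_j}$. By \eqref{eq:2.5}, $\K\beta_j\le y_j\le2\K\beta_j$ in $\Omega\times(0,\tau_0]$. Together with \eqref{eq:2.2}, this gives
\begin{equation}\label{eq:3.5}
\int_0^{\tau_0}\|y_j(t)\|_\infty^{p-1}\,\dee t\le C,\qquad\iint_{Q_{\tau_0}}y_j^p\Phi\le C,
\end{equation}
with $C$ independent of $j$. By (S1), $y_j\to y$ in $\cS_{\tau_0}$ for some $y$, and $\K\sigma/2\le y\le\K\sigma$. Hence $\sigma/2\le\tr y\le\sigma$. By \eqref{eq:2.3},
$$
\int_\Omega y_j(t)\Phi(t)\,\dee x\ge\|\beta_j\|+\iint_{Q_t}(\K\beta_j)^p\Phi.
$$
Letting $j\to\infty$ and then $t\to+0$, we get $\|\tr y\|\ge(\frac12+c_0\gamma)\|\sigma\|$. Set
$$
\eta:=\sigma-\tr y,\qquad\sigma_j:=\beta_j+\eta.
$$
Then $0\le\eta\le\sigma/2$, so $\eta$ and $\sigma_j$ are regular. Moreover,
$$
\lim_{j\to\infty}\|\sigma_j\|=\tfrac12\|\sigma\|+\|\eta\|\le(1-c_0\gamma)\|\sigma\|,\qquad
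I_{\sigma_j}(\tau_0)\le2^{p-1}\big(I_{\beta_j}(\tau_0)+I_\sigma(\tau_0)\big)\le C_1\gamma.
$$
Thus assertions (2) and (3) hold.
\vspace{3pt}

\noindent\underline{Step 2.} We find a limit of $u_j:=u_{\mu+\sigma_j}$.
Write $V:=V_\sigma=\kappa^{-1}\overline u+2\K\sigma$. By Lemma~\ref{Lem:2.2},
\begin{equation}\label{eq:3.6}
y_j\le u_j\le\kappa^{-1}\overline u+2\K\eta+2\K\beta_j\le V+2y_j\quad\mbox{in}\quad\Omega\times(0,\tau_0].
\end{equation}
By (S1), $u_j\to u$ in $\cS_{\tau_0}$ for some $u$. Since $2\eta\le\sigma$,
\begin{equation}\label{eq:3.7}
u\le\kappa^{-1}\overline u+2\K\eta+\K\sigma\le V.
\end{equation}

\noindent\underline{Step 3.} We prove that $\tr u=\mu+\sigma$.
Set
$$
e_j:=u_j-y_j-\K(\mu+\eta)=\G(u_j^p-y_j^p)\ge0,\qquad{\mathcal E}_j(t):=\int_\Omega e_j(t)\Phi(t)\,\dee x.
$$
Note that $\K(\mu+\eta)\le V$. By \eqref{eq:3.6}, we have $u_j\le3V$ at points where $y_j\le V$. At the other points $u_j\le3y_j$, so that $u_j^p-y_j^p\le p(3y_j)^{p-1}(e_j+V)$. Therefore
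$$
u_j^p-y_j^p\le CV^p+Cy_j^{p-1}V+Cy_j^{p-1}e_j.
$$
Put $R(t):=\big(\iint_{Q_t}V^p\Phi\big)^{1/p}$. By \eqref{eq:2.3} for $\overline u$ and by $I_\sigma(\tau_0)<\infty$, this is finite, and so $R(t)\to0$ as $t\to+0$. Now \eqref{eq:2.2}, H\"older's inequality, and \eqref{eq:3.5} give
$$
{\mathcal E}_j(t)\le CR(t)^p+CR(t)+C\int_0^t\|y_j(s)\|_\infty^{p-1}{\mathcal E}_j(s)\,\dee s,\qquad0<t\le\tau_0.
$$
The function ${\mathcal E}_j$ is bounded. By Gronwall's inequality and \eqref{eq:3.5}, ${\mathcal E}_j(t)\le C(R(t)^p+R(t))$ with $C$ independent of $j$. Letting $j\to\infty$, we see that the nonnegative function $u-y-\K(\mu+\eta)$ tends to zero in $L^1(\Omega,d\,\dee x)$ as $t\to+0$. Hence
$$
\tr u=\tr y+\mu+\eta=\mu+\sigma.
$$

\noindent\underline{Step 4.}
By Step 3, \eqref{eq:2.3}, and \eqref{eq:3.7}, $u$ is a solution with datum $\mu+\sigma$ which lies below $V_\sigma$. Lemma~\ref{Lem:2.2} gives $u=u_{\mu+\sigma}$ in $\Omega\times(0,\tau_0]$. In particular, $u_j(\tau_0)\to u_{\mu+\sigma}(\tau_0)$ uniformly. Applying (S2) on $[\tau_0,T]$, we obtain assertion~(1).
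$\Box$

\section{Proofs of Theorems~\ref{Thm:1.1}--\ref{Thm:1.3} and Corollary~\ref{Cor:1.1}}
{\bf Proof of Theorem~\ref{Thm:1.1}.}
The measure $\sigma$ is an increasing limit of regular measures $\sigma^{(i)}$. The solutions $u_{\mu+\sigma^{(i)}}$ increase to $u_{\mu+\sigma}$, and by Dini's theorem they converge in $\cS_T$. So we may assume that $\sigma$ is regular. We may also assume that $\sigma\ne0$, since otherwise $v=u_\mu$ has all the required properties.

Fix $\kappa$, $T_0$, and $\overline u$ as in \eqref{eq:2.6}. For $j\ge1$ set $\gamma_j:=\gamma_0/(C_1j)$, and let $\sigma_1:=\sigma$ and $\tau_0:=\epsilon$. We define regular measures $\sigma_j\ne0$ with $u_j:=u_{\mu+\sigma_j}\in\cS_T$, and times $\tau_j$, by induction.

Given $\sigma_j$, apply Proposition~\ref{Prop:3.1} to $\sigma_j$ with $\gamma=\gamma_j$. First choose $\tau_j\in(0,\tau_{j-1}/2)$, smaller than the time provided by that proposition, such that
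\begin{equation}\label{eq:4.1}
\int_\Omega u_j(\tau_j)\Phi(\tau_j)\,\dee x\le\|\mu\|+\|\sigma_j\|+2^{-j}.
\end{equation}
This is possible by \eqref{eq:2.3}. Then take for $\sigma_{j+1}$ a member of the sequence in the proposition with so large an index that
\begin{equation}\label{eq:4.2}
|u_{j+1}-u_j|\le2^{-j-1}\epsilon\quad\mbox{in}\quad\Omega\times[\tau_j,T].
\end{equation}
By the proposition,
\begin{equation}\label{eq:4.3}
\|\sigma_{j+1}\|\le(1-c_0\gamma_j/2)\|\sigma_j\|,\qquad I_{\sigma_{j+1}}(\tau_j)\le C_1\gamma_j.
\end{equation}
In case (I) we can also keep the supports of all the $\sigma_j$ in one compact subset of $\Omega$. Since $\sum\gamma_j=\infty$, we have $\|\sigma_j\|\to0$.

By \eqref{eq:4.2}, $u_j$ converges in $\cS_T$ to some $v$, and
\begin{equation}\label{eq:4.4}
|v-u_j|\le2^{-j}\epsilon\quad\mbox{in}\quad\Omega\times[\tau_j,T].
\end{equation}
For $j=1$ this is the required approximation. Since $u_j\ge\K\mu$, we have $\tr v\ge\mu$. On the other hand, \eqref{eq:2.3}, \eqref{eq:4.1}, and \eqref{eq:4.4} give
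$$
\|\tr v\|\le\int_\Omega v(\tau_j)\Phi(\tau_j)\,\dee x\le\|\mu\|+\|\sigma_j\|+C2^{-j}\to\|\mu\|.
$$
Hence $\tr v=\mu$.

Now let $\dee\mu=u_0d\,\dee x$ with $u_0$ bounded. Then $\overline u$ is bounded. By Lemma~\ref{Lem:2.2}, \eqref{eq:4.3}, and \eqref{eq:4.4}, there is $L\ge\|u_0\|_\infty$, independent of $j$, such that
\begin{equation}\label{eq:4.5}
\K\mu\le v\le L+2\K\sigma_{j+1}\quad\mbox{in}\quad\Omega\times[\tau_{j+1},\tau_j].
\end{equation}
Since $\|[\K\sigma_{j+1}](t)\|_\infty$ is nonincreasing,
$$
t\,\|[\K\sigma_{j+1}](t)\|_\infty^{p-1}\le I_{\sigma_{j+1}}(\tau_j)\le C_1\gamma_j\quad\mbox{for}\quad t\le\tau_j.
$$
As $\gamma_j\to0$, this proves \eqref{eq:1.2}.
In case (I), the condition on the supports gives $\|[\K\sigma_j](t)\|_{L^1(\Omega)}\le C\|\sigma_j\|$. So \eqref{eq:4.5} shows that $(v(t)-L)_+\to0$ in $L^1(\Omega)$. The function $\min\{v,L\}-\K\mu$ is bounded and nonnegative. By \eqref{eq:2.3} it tends to zero in $L^1(\Omega,d\,\dee x)$, and hence in $L^1(\Omega)$. Since $S(t)u_0\to u_0$ in $L^1(\Omega)$, the proof is complete.
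$\Box$\vspace{5pt}

\noindent{\bf Proof of Theorem~\ref{Thm:1.2}.}
Let $p<p_{N+1}$. By \eqref{eq:2.1}, any $\nu\in\cM$ satisfies
$$
I_\nu(\tau)\le C\|\nu\|^{p-1}\tau^{1-\frac{N+1}2(p-1)},\qquad0<\tau\le1.
$$
Let $u\in\cS_T$ and $\mu:=\tr u$. By \eqref{eq:2.3}, the measures $d\,u(s)\,\dee x$, $0<s<T$, have bounded norms. So \eqref{eq:2.5} and (S2) give $\tau>0$ such that $u(s+t)\le2S(t)u(s)$ for all $s,t\in(0,\tau)$. Letting $s\to+0$, we obtain $u\le2\K\mu$ in $Q_\tau$. Lemma~\ref{Lem:2.2}, with $0$ in place of $\mu$ and $\mu$ in place of $\sigma$, shows that $u=u_\mu$ for small $t$. By (S2) the same holds up to time $T$. This proves assertion~(1).

Let $p<q<p_N$, $\psi\in C_0^\infty(\Omega)$, and $T_1:=\min\{T,1\}$. For $x\in\supp\psi$, either $d(y)$ or $|x-y|$ is bounded below. So \eqref{eq:2.1} gives
$$
K(x,y,t)\le C_\psi t^{-\frac N2}e^{-|x-y|^2/(Ct)},\qquad y\in\overline\Omega,\ 0<t\le1.
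$$
As a function of $(x,t)$, the right-hand side is bounded in $L^q({\mathbb R}^N\times(0,1))$ uniformly in $y$. By \eqref{eq:2.3}, the quantities $\|\tr u_j\|+\iint_{Q_T}u_j^p\Phi$ are bounded. Hence, by \eqref{eq:2.3} and Minkowski's inequality, $\{u_j\}$ is bounded in $L^q(\supp\psi\times(0,T_1))$. In the identity
$$
\int_\Omega u_j(t)\psi\,\dee x=\int_\Omega\frac\psi d\,\dee(\tr u_j)+\iint_{Q_t}(u_j\Delta\psi+u_j^p\psi),
$$
the last term therefore tends to zero as $t\to+0$, uniformly in $j$. Letting $j\to\infty$ and then $t\to+0$, we obtain assertion~(2).
$\Box$\vspace{5pt}

\noindent{\bf Proof of Corollary~\ref{Cor:1.1}.}
Since $N\ge2$, we have $p_N\le2$. So $p$ is in the range of case (I) or of case (II). Take a regular $\sigma\ne0$. By Lemma~\ref{Lem:2.2}, $u_{\mu+\sigma}\in\cS_T$ for all small $T$. By Theorem~\ref{Thm:1.1}, the closure of $\{v\in\cS_T:\tr v=\mu\}$ contains the distinct solutions $u_{\mu+s\sigma}$, $0<s\le1$. Hence this set is infinite.

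Next, take $\|\sigma\|$ large and then $T$ small. By \eqref{eq:2.3} and Theorem~\ref{Thm:1.1}, there is $v\in\cS_T$ with $\tr v=\mu$ such that $Y(t):=\int_\Omega v(t)\phi\,\dee x$ satisfies $Y(T)\ge\|\sigma\|/2$. By Jensen's inequality, the continuation of $v$ satisfies $Y'\ge Y^p-\lambda Y$. So it blows up before time $T+C\|\sigma\|^{1-p}$.
$\Box$\vspace{5pt}

\noindent{\bf Proof of Theorem~\ref{Thm:1.3}.}
Assertion (1) is contained in Theorem~\ref{Thm:1.2}-(1).
For the other two, note that any $u\in\cS_T$ can be continued slightly beyond $T$. The shifts $u(\cdot,\cdot+s)$ converge to $u$ in $\cS_T$ as $s\to+0$. By (S2), each shift is the minimal solution with the datum $d\,u(s)\,\dee x$.

Let $p\ge p_N$. By Theorem~\ref{Thm:1.1} with $\mu=0$, these shifts belong to the closure of ${\mathcal Z}$. So ${\mathcal Z}$ is dense. By \eqref{eq:2.3},
$$
\|\tr u\|=\inf_{0<t\le T}\int_\Omega u(t)\Phi(t)\,\dee x.
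$$
Thus $\|\tr u\|$ is upper semicontinuous on $\cS_T$, and ${\mathcal Z}=\bigcap_j\{u:\|\tr u\|<1/j\}$ is a $G_\delta$ set. This proves assertion~(3).

Let $p_{N+1}\le p<p_N$. Take a regular boundary measure $\sigma\ne0$ so small that $I_\sigma(T)\le2^{-p}$. By \eqref{eq:2.5} and Theorem~\ref{Thm:1.1}, the closure of ${\mathcal Z}$ contains $u_{s\sigma}$ for $0<s\le1$. So ${\mathcal Z}$ is infinite. By Theorem~\ref{Thm:1.2}-(2), the trace of any element of this closure vanishes in $\Omega$. But every $u\ne0$ is the limit of its shifts, and $u=0$ is a limit of solutions with small nonzero bounded initial values. The traces of these approximations do not vanish in $\Omega$. Hence the closure has empty interior, and assertion~(2) follows.
$\Box$

\section{Proof of Theorem~\ref{Thm:1.4}}
Write $\cU:=\cU_T(\mu)$. Solutions to problem~\eqref{eq:P} belong to $\cU$ and satisfy the equation in the sense of distributions, by \cite[Lemmas~2.2 and 2.3]{HI2}. By Fatou's lemma, $\cU$ is closed in the Fr\'echet space $Y_T$. Letting $\tau\to+0$ in \eqref{eq:1.1}, we see that
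\begin{equation}\label{eq:5.1}
U\ge\K\mu+\G U^p\quad\mbox{for}\quad U\in\cU_T(\mu).
\end{equation}

\noindent\underline{Step 1.} We reduce the density of solutions to a special case.
Take $\kappa_1\in(1,\kappa)$, and $c>0$ with $ce^T\le1$. Then $ce^t\in\cU_T(0)$, and by convexity
\begin{equation}\label{eq:5.2}
W_c:=\frac{\kappa_1}\kappa u_{\kappa\mu}+\Big(1-\frac{\kappa_1}\kappa\Big)ce^t\in\cU_T(\kappa_1\mu).
\end{equation}
Any $U\in\cU$ is the limit of $(1-\delta)U+\delta W_c$ as $\delta\to+0$. So it suffices to approximate, by solutions to problem~\eqref{eq:P}, a function $U$ such that
\begin{equation}\label{eq:5.3}
U\in\cU_T(\mu/\theta)\quad\mbox{for some $\theta\in(0,1)$},\qquad\mathop{\rm ess\,inf}_{Q_T}U>0.
\end{equation}
For such $U$, by \eqref{eq:5.1}, $\theta U$ is a supersolution with datum $\mu$. Hence $u_\mu\le\theta U$. By Lemma~\ref{Lem:2.1}, $u_\mu$ is classical for $0<t<T$.
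\vspace{3pt}

\noindent\underline{Step 2.} We approximate $U$ satisfying \eqref{eq:5.3}.
By \eqref{eq:1.1}, $\int_\Omega U(t)\Phi(t)\,\dee x$ agrees almost everywhere with a nondecreasing finite function $M(t)$ on $(0,T)$. Let $E\subset(0,T)$ be a set of full measure of times $\tau$ at which the two agree, \eqref{eq:1.1} holds, and $U(\tau)$ obeys the lower bound in \eqref{eq:5.3}.
Fix $\epsilon\in(0,T)$ and a strictly increasing sequence $\theta_j\in(\max\{\theta,1-\epsilon\},1)$. We construct times $t_j\in E$ increasing to $T$, and a solution $v$, such that $v(t_j)$ is bounded and
\begin{equation}\label{eq:5.4}
v(t_j)\le\theta_jU(t_j)\quad\mbox{a.e.\ in $\Omega$}.
\end{equation}

Put $v:=u_\mu$ on $(0,t_1]$, where $t_1\in E\cap(0,\epsilon)$ is chosen so that \eqref{eq:5.4} holds for $j=1$.
Suppose that $v$ is defined up to time $t_j$. Let $w_j$ be the minimal solution starting at time $t_j$ from the initial value $\theta_jU(t_j)$. By \eqref{eq:1.1} and Lemma~\ref{Lem:2.1} with $\kappa=1/\theta_j$, it is classical for $t_j<t<T$, and
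\begin{equation}\label{eq:5.5}
\theta_jS(t-t_j)U(t_j)\le w_j(t)\le\theta_jU(t)\quad\mbox{a.e.\ in $\Omega\times(t_j,T)$}.
\end{equation}
Let $\delta_j:=\min\{\epsilon,T-t_j\}$. Choose $t_{j+1}\in E\cap(t_j+\delta_j/2,t_j+\delta_j)$ at which \eqref{eq:5.5} holds almost everywhere in $\Omega$.

Apply case (I) of Theorem~\ref{Thm:1.1} on $(t_j,t_{j+1}]$, with the bounded initial value $v(t_j)$ and with $a=\theta_jU(t_j)-v(t_j)\ge0$. We obtain classical solutions on $(t_j,t_{j+1}]$, with initial trace $d\,v(t_j)\,\dee x$, which converge to $w_j$ uniformly away from $t=t_j$. By \eqref{eq:2.3} they are bounded in $L^1(\Omega,d\,\dee x)$ uniformly in time. Since $U$ is bounded below and $\theta_{j+1}>\theta_j$, one of them extends $v$ in such a way that \eqref{eq:5.4} holds for $j+1$ and
\begin{equation}\label{eq:5.6}
\int_{t_j}^{t_{j+1}}\!\!\int_\Omega|v-w_j|\Phi\,\dee x\,\dee t\le2^{-j}\epsilon.
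\end{equation}
This completes the induction. By \eqref{eq:2.3} on each interval and the semigroup property, $v$ is a solution to problem~\eqref{eq:P} in $Q_T$.

By \eqref{eq:5.5},
\begin{align*}
\int_{t_j}^{t_{j+1}}\!\!\int_\Omega|U-w_j|\Phi\,\dee x\,\dee t
&\le(t_{j+1}-t_j)\big(M(t_{j+1})-\theta_jM(t_j)\big)\\
&\le\epsilon\big(M(t_{j+1})-M(t_j)\big)+\epsilon(t_{j+1}-t_j)M(t_{j+1}).
\end{align*}
On $(0,t_1)$ we have $0\le v\le U$. Summing over $j$ and using \eqref{eq:5.6}, we obtain
$$
\iint_{Q_{T'}}|U-v|\Phi\le\epsilon+\epsilon(2+T)M(T'+\epsilon)\quad\mbox{for}\quad0<T'<T-\epsilon.
$$
Hence $v\to U$ in $Y_T$ as $\epsilon\to0$. Thus the solutions to problem~\eqref{eq:P} are dense in $\cU$.
\vspace{3pt}

\noindent\underline{Step 3.} We prove the second assertion.
For $T'<T$, consider the functional
$$
U\mapsto\iint_{Q_{T'}}(U-\K\mu-\G U^p)\Phi.
$$
It is nonnegative on $\cU$ by \eqref{eq:5.1}, and upper semicontinuous by Fatou's lemma. The solutions to problem~\eqref{eq:P} are the common zeros of these functionals as $T'$ runs through a sequence tending to $T$. So they form a $G_\delta$ subset of $\cU$, which is dense by Step~2.

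Let $Q$ be a ball whose closure lies in $Q_T$, and let $q>p$ and $L>0$. The set
$$
{\mathcal F}:=\{U\in\cU:\|U\|_{L^q(Q)}\le L\}
$$
is closed. Suppose that it contains a nonempty relatively open set ${\mathcal O}\subset\cU$. Every $U\in{\mathcal O}$ is a limit of solutions $v_j\in{\mathcal O}$. Since $q>p$, we have $v_j^p\to U^p$ in $L^1(Q)$. Therefore every $U\in{\mathcal O}$ satisfies $\partial_tU-\Delta U=U^p$ in $Q$ in the sense of distributions.

Fix $U\in{\mathcal O}$, and let $W_c$ be as in \eqref{eq:5.2}. For small $\delta\ge0$ we have $U_\delta:=(1-\delta)U+\delta W_c\in{\mathcal O}$. Hence, for any nonnegative $\psi\in C_0^\infty(Q)$,
$$
\iint_QU_\delta^p\psi=\iint_QU_\delta(-\partial_t\psi-\Delta\psi)
$$
is an affine function of $\delta$. By strict convexity, $U=W_c$ almost everywhere in $Q$. This cannot hold for two different values of $c$. So ${\mathcal F}$ is nowhere dense.

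Finally, remove from the set of solutions the countably many sets ${\mathcal F}$ for which $q$, $L$, and the center and radius of $Q$ are rational. By Baire's theorem, what remains is a dense $G_\delta$ subset of $\cU$. It has the stated properties, and Theorem~\ref{Thm:1.4} is proved.
$\Box$

\begin{thebibliography}{99}
\bibitem{AQ} H.~Amann and P.~Quittner, Semilinear parabolic equations involving measures and low regularity data, Trans. Amer. Math. Soc. {\bf 356} (2004), 1045--1119.
\bibitem{Ba} P.~Baras, Non-unicit\'e des solutions d'une \'equation d'\'evolution non-lin\'eaire, Ann. Fac. Sci. Toulouse Math. (5) {\bf 5} (1983), 287--302.
\bibitem{BP} P.~Baras and M.~Pierre, Crit\`ere d'existence de solutions positives pour des \'equations semi-lin\'eaires non monotones, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 2} (1985), 185--212.
\bibitem{BCa} H.~Brezis and X.~Cabr\'e, Some simple nonlinear PDE's without solutions, Boll. Unione Mat. Ital. Sez. B (8) {\bf 1} (1998), 223--262.
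\bibitem{BC} H.~Brezis and T.~Cazenave, A nonlinear heat equation with singular initial data, J. Anal. Math. {\bf 68} (1996), 277--304.
\bibitem{BCMR} H.~Brezis, T.~Cazenave, Y.~Martel, and A.~Ramiandrisoa, Blow up for $u_t-\Delta u=g(u)$ revisited, Adv. Differential Equations {\bf 1} (1996), 73--90.
\bibitem{CL} C.-C.~Chen and C.-S.~Lin, Existence of positive weak solutions with a prescribed singular set of semilinear elliptic equations, J. Geom. Anal. {\bf 9} (1999), 221--246.
\bibitem{Cho} S.~Cho, Two-sided global estimates of the Green's function of parabolic equations, Potential Anal. {\bf 25} (2006), 387--398.
\bibitem{CM} D.~Cioranescu and F.~Murat, Un terme \'etrange venu d'ailleurs, in: Nonlinear partial differential equations and their applications, Coll\`ege de France Seminar, Vol.~II, Pitman, 1982, 98--138.
\bibitem{CP} M.~P.~Coiculescu and S.~Palasek, Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data, arXiv:2503.14699.
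\bibitem{DS} C.~De~Lellis and L.~Sz\'ekelyhidi, Jr., The Euler equations as a differential inclusion, Ann. of Math. (2) {\bf 170} (2009), 1417--1436.
\bibitem{DP} G.~Y.~Diebou and N.~C.~Phuc, Optimal global well-posedness for semilinear heat equations, arXiv:2610.27365.
\bibitem{FSW} M.~Fila, Ph.~Souplet, and F.~B.~Weissler, Linear and nonlinear heat equations in $L^q_\delta$ spaces and universal bounds for global solutions, Math. Ann. {\bf 320} (2001), 87--113.
\bibitem{GV} V.~A.~Galaktionov and J.~L.~V\'azquez, Continuation of blowup solutions of nonlinear heat equations in several space dimensions, Comm. Pure Appl. Math. {\bf 50} (1997), 1--67.
\bibitem{GHLL} I.~Glogi\'c, M.~Hofmanov\'a, T.~Lange, and E.~Luongo, Non-uniqueness of mild solutions to supercritical heat equations, preprint, 2025.
\bibitem{HW} A.~Haraux and F.~B.~Weissler, Non-uniqueness for a semilinear initial value problem, Indiana Univ. Math. J. {\bf 31} (1982), 167--189.
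\bibitem{HI1} K.~Hisa and K.~Ishige, Existence of solutions for a fractional semilinear parabolic equation with singular initial data, Nonlinear Anal. {\bf 175} (2018), 108--132.
\bibitem{HI2} K.~Hisa and K.~Ishige, Initial traces of solutions to a semilinear heat equation under the Dirichlet boundary condition, arXiv:2412.06200.
\bibitem{HIT} K.~Hisa, K.~Ishige, and J.~Takahashi, Initial traces and solvability for a semilinear heat equation on a half space of ${\mathbb R}^N$, Trans. Amer. Math. Soc. {\bf 376} (2023), 5731--5773.
\bibitem{HM} K.~Hisa and Y.~Miyamoto, Non-uniqueness of positive solutions for supercritical semilinear heat equations without scale invariance, arXiv:2510.27098.
\bibitem{NS} W.-M.~Ni and P.~Sacks, Singular behavior in nonlinear parabolic equations, Trans. Amer. Math. Soc. {\bf 287} (1985), 657--671.
\bibitem{Pa} F.~Pacard, Existence and convergence of positive weak solutions of $-\Delta u=u^{n/(n-2)}$ in bounded domains of ${\mathbb R}^n$, $n\ge3$, Calc. Var. Partial Differential Equations {\bf 1} (1993), 243--265.
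\bibitem{QS} P.~Quittner and Ph.~Souplet, Superlinear parabolic problems, 2nd ed., Birkh\"auser/Springer, Cham, 2019.
\bibitem{RS} J.~C.~Robinson and M.~Sier\.z\c{e}ga, Supersolutions for a class of semilinear heat equations, Rev. Mat. Complut. {\bf 26} (2013), 341--360.
\bibitem{SW} Ph.~Souplet and F.~B.~Weissler, Regular self-similar solutions of the nonlinear heat equation with initial data above the singular steady state, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 20} (2003), 213--235.
\bibitem{Te} E.~Terraneo, Non-uniqueness for a critical non-linear heat equation, Comm. Partial Differential Equations {\bf 27} (2002), 185--218.
\bibitem{To} B.~T.~Torebek, Nonuniqueness and failure of positivity preservation for doubly critical semilinear heat equations, arXiv:2610.40315.
\bibitem{We} F.~B.~Weissler, Local existence and nonexistence for semilinear parabolic equations in $L^p$, Indiana Univ. Math. J. {\bf 29} (1980), 79--102.
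\bibitem{Wi} D.~V.~Widder, Positive temperatures on an infinite rod, Trans. Amer. Math. Soc. {\bf 55} (1944), 85--95.
\end{thebibliography}

\end{document}
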